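\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{o}}

\begin{document}

\title[Polynuclear growth and Fredholm minors]
{Polynuclear growth and Fredholm minors: a short proof of the
functional limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Johansson's theorem that the
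rescaled discrete polynuclear growth (PNG) interface converges, in the
uniform topology, to the Airy process minus a parabola. The probability
that the interface follows a given path is at most the corresponding
probability for a free random walk, multiplied by a first minor of the
Fredholm determinant for the two endpoints. The estimate that gives
convergence of the finite-dimensional distributions therefore also
reduces tightness to Donsker's theorem.
\end{abstract}

\maketitle

\section{Introduction and results}
\subsection{The growth model and its limit}
Polynuclear growth (PNG) is one of the few models of a random interface
whose fluctuations can be computed exactly. Pr\"ahofer and Spohn,
\cite{PrSp}, found its scaling limit, the Airy process. For a discrete
form of the model Johansson, \cite{Jo}, showed that the whole height
curve converges in the uniform topology, which is what one needs in
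order to study quantities such as its maximum. Our purpose is to give a
simpler proof of this theorem.

Fix $0<q<1$. The heights $h(x,t)$, $x\in\ZZ$, $t=0,1,\dots$, start from
$h(x,0)=0$ and evolve by
\begin{equation}\label{png}
h(x,t+1)=\max\bigl(h(x-1,t),h(x,t),h(x+1,t)\bigr)+\omega(x,t+1).
\end{equation}
The variables $w(i,j)=\omega(i-j,i+j-1)$, $i,j\ge1$, are independent
with $\PP[w(i,j)=m]=(1-q)q^m$, $m\ge0$, and $\omega$ vanishes at all
other points. Put $G(i,j)=h(i-j,i+j-1)$ and
\begin{equation}\label{const}
\begin{gathered}
\alpha=\sqrt q,\qquad \mu=\frac{2\alpha}{1-\alpha},\qquad
d=\frac{\alpha^{1/3}(1+\alpha)^{1/3}}{1-\alpha},\\
\sigma=dN^{1/3},\qquad
\rho=\frac{1+\alpha}{1-\alpha}\,\frac{N^{2/3}}{d}
=\frac{(1-\alpha)^2}{\alpha}\,\sigma^2 .
\end{gathered}
\end{equation}
The {\it rescaled height curve} $H_N$ is the piecewise linear function
with
\begin{equation}\label{HN}
G(N+u,N-u)=\mu N+\sigma H_N(u/\rho),\qquad u\in\ZZ,\quad |u|<N.
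\end{equation}

The limit is described by the {\it extended Airy kernel}
\begin{equation}\label{airyk}
A(\tau,\xi;\tau',\xi')=
\begin{cases}
\phantom{-}\int_0^\infty e^{-\lambda(\tau-\tau')}
\Ai(\xi+\lambda)\Ai(\xi'+\lambda)\,d\lambda, &\tau\ge\tau',\\[2pt]
-\int_{-\infty}^0 e^{-\lambda(\tau-\tau')}
\Ai(\xi+\lambda)\Ai(\xi'+\lambda)\,d\lambda, &\tau<\tau'.
\end{cases}
\end{equation}
The {\it Airy process} $A(t)$ has the finite-dimensional distributions
\begin{equation}\label{airyp}
\PP[A(\tau_j)\le\xi_j,\ 1\le j\le m]
=\sum_{r=0}^\infty\frac{(-1)^r}{r!}\int_{\mathcal E^r}
\det\bigl(A(p_i;p_j)\bigr)_{i,j=1}^r\,dp_1\cdots dp_r,
\end{equation}
where $\tau_1<\dots<\tau_m$ and
$\mathcal E=\bigcup_j\{\tau_j\}\times(\xi_j,\infty)$, with Lebesgue
measure on each half-line.\footnote{In the introduction of the preprint
of \cite{Jo}, $d$ is printed with the denominator $1-q$ and the minus
sign in \eqref{airyk} is missing. We use the forms with which sections
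4 and 2.2 of that paper work.} For $m=1$ this is $F_2(\xi_1)$, where
$F_2$ is the Tracy--Widom distribution function, \cite{TW}. The
following is theorem 1.2 of \cite{Jo}.

\begin{theorem}\label{Tmain}
The Airy process has a version with continuous paths. For every $T>0$,
the process $H_N(t)$ converges in distribution in $C[-T,T]$ to
$A(t)-t^2$ as $N\to\infty$.
\end{theorem}

The main difficulty is tightness. In \cite{Jo} it comes from a fourth
moment bound for linear statistics of a multi-layer process, which
depends on a long series of cancellations between correlation
functions. Two other methods have been developed since then. The first
is the Gibbs resampling method of Corwin and Hammond, \cite{CH}. It was
carried over to geometric last-passage percolation by Dauvergne, Nica
and Vir\'ag, \cite{DNV}, and to interlacing geometric walks by
Dimitrov, \cite{Di}. It controls the lower layers together with the top
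one, by means of monotone couplings and estimates for bridges. The
second, and the shortest that we know of, is due to Cator and Pimentel,
\cite{CP}, see also \cite{Pi}, \cite{FO}. There the increments are
enclosed between those of two stationary last-passage models, and one
needs a tail bound for the exit points of maximal paths in these
models. With either method the convergence of the finite-dimensional
distributions is a separate input, proved by determinantal asymptotics.

\subsection{Comparison with a free random walk}
We will see that these asymptotics, which are needed in any case,
already give tightness. Let $Q$ be the transition matrix of the random
walk on $\ZZ$ whose step is the difference of two independent geometric
variables with parameter $\alpha$.

\begin{theorem}\label{Tcomp}
Fix $T,b>0$ and let $k=\lceil\rho T\rceil$. There is a constant $C$
such that, for all large $N$ and all $g:\{-k,\dots,k\}\to\ZZ$ with
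$|g(\pm k)-\mu N|\le b\sigma$,
\begin{equation}\label{comp}
\PP[G(N+u,N-u)=g(u),\ |u|\le k]\le\frac C\sigma
\prod_{u=-k}^{k-1}Q(g(u),g(u+1)).
\end{equation}
\end{theorem}

There are $O(\sigma)$ possible values of $g(-k)$. So, as long as the
two endpoints are typical, the increments of $H_N$ have a bounded
density with respect to those of a free walk, and Donsker's theorem
gives tightness.

The idea behind \eqref{comp} is as follows. The height curve is the top
path in a family of non-intersecting walks. If we allow the other paths
to cross it between the times $-k$ and $k$, we get an upper bound in
which $g$ contributes its free weight. What remains depends only on
$g(\pm k)$, and it turns out to be the Fredholm determinant for the
distribution of these two heights, with one row and one column added.
Hadamard's inequality applies as before, and the added row gives the
factor $1/\sigma$. No moment computation, monotone coupling, estimate
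for bridges or stationary model is involved. Unlike \cite{CH},
\cite{DNV} and \cite{Di}, we treat only the top path.

The comparison survives in the limit. We thus recover a result of
Corwin and Hammond, \cite{CH}, the second part of which was conjectured
in \cite{Jo}.

\begin{corollary}\label{Cac}
Let $H(t)=A(t)-t^2$. On $[-T,T]$ the law of $H-H(-T)$ is absolutely
continuous with respect to that of Brownian motion with variance $2$
per unit time. In particular $H$ almost surely attains its maximum over
$[-T,T]$ at a single point.
\end{corollary}

The closest earlier work is that of Dauvergne, \cite{Da}, to whom the
idea of lifting the non-intersection condition on a window is due. He
does this in the Airy line ensemble, bounds the resulting mass by Gibbs
resampling, and obtains a bounded density with no condition on the
endpoints. What we add is that this mass, with the endpoints fixed, is
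a Fredholm minor which can be bounded before taking the limit. We have
not seen this used before. The other ingredients are streamlined forms
of known arguments. The non-intersecting walks and their kernel are
those of \cite{Jo} and of the Schur process, \cite{OkRe}. The linear
algebra is in the spirit of \cite{BoRa} and \cite{BCR}, and a rank one
perturbation of a Fredholm determinant was used in \cite{MQR} to find
the law of the maximum point. In place of the RSK correspondence we use
the resampling dynamics of \cite{BoFe} and \cite{Bo}, as is done in
\cite{BBCS} for a half-quadrant.

We rely only on the Cauchy--Binet formula, Hadamard's inequality, the
contour integral for $\Ai$, the fact that $F_2$ is a distribution
function, and basic results on weak convergence, \cite{Bi}. Section 2
contains the two determinantal formulas, and section 3 connects them
with the growth model. The kernel is analyzed in section 4, using a
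single integral over a circle. The results stated above are proved in
section 5.

\section{Determinantal measures}
\subsection{Non-intersecting geometric walks}
Define matrices indexed by $\ZZ$ by
\[
U(x,y)=(1-\alpha)\alpha^{y-x}\one[y\ge x],\qquad D(x,y)=U(y,x),
\]
so that $Q=UD$. They are commuting, invertible convolution operators on
$\ell^2(\ZZ)$. Indeed, let $f(z)=(1-\alpha)/(1-\alpha z)$. For all
$r,s\in\ZZ$, the entry $U^rD^s(x,y)$ is the coefficient of $z^{y-x}$ in
the Laurent series of $f(z)^rf(1/z)^s$ in $\alpha<|z|<1/\alpha$.

A {\it configuration} is a vector $\bx=(x_1>\dots>x_n)$ of integers.
For a matrix $Y$ we write $Y[\bx,\by]=\det(Y(x_i,y_j))_{i,j=1}^n$. The
Cauchy--Binet formula says that
$(YY')[\bx,\by]=\sum_{\bz}Y[\bx,\bz]Y'[\bz,\by]$. We have
\begin{equation}\label{inter}
U[\bx,\by]=D[\by,\bx]
=\one[y_{i+1}<x_i,\ 1\le i<n]\prod_{i=1}^nU(x_i,y_i).
\end{equation}
To see this, take the powers of $\alpha$ and $1-\alpha$ out of the rows
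and columns and then subtract from each row the one above it. The
entries become $\one[x_i\le y_j<x_{i-1}]$, with $x_0=\infty$. This
determinant is $1$ if $x_i\le y_i<x_{i-1}$ for all $i$, and $0$
otherwise.

Now take $n=2N+1$ and $\bo=(0,-1,\dots,-2N)$. Let $J$ be the set of
entries of $\bo$ and $M=(Q^{2N}(i,j))_{i,j\in J}$. Given a word
$V=V_1\cdots V_{4N}$ with $2N$ letters $U$ and $2N$ letters $D$, we
give the sequence of configurations
$\bo=\bx^0,\bx^1,\dots,\bx^{4N}=\bo$ the probability
\begin{equation}\label{meas}
\PP_V[\bx^0,\dots,\bx^{4N}]
=\frac1{\det M}\prod_{r=1}^{4N}V_r[\bx^{r-1},\bx^r].
\end{equation}
The products are non-negative by \eqref{inter}, and their sum is
$\det M$ by Cauchy--Binet. It is positive because the constant sequence
has positive weight. For the alternating word $V=UDUD\cdots UD$ we call
\[
X(u)=x_1^{2(N+u)},\qquad |u|\le N,
\]
the {\it top path}.

\subsection{The kernel}
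Let $a_u(x)$ be the coefficient of $z^x$ in $f(z)^{u+N}f(1/z)^{u-N}$.
On the set $\Lambda=\{-N,\dots,N\}\times\ZZ_{\ge0}$ define
$K=\tilde K-\phi$, where
\begin{equation}\label{kern}
\begin{aligned}
\tilde K(u,x;v,y)&=\sum_{l=0}^\infty a_{-u}(x+l)\,a_v(y+l),\\
\phi(u,x;v,y)&=\one[u<v]\,Q^{v-u}(x,y).
\end{aligned}
\end{equation}
We also need the $J\times\Lambda$ matrix $L(i;v,y)=Q^{N+v}(i,y)$ and
the $\Lambda\times J$ matrix $R(u,x;i)=Q^{N-u}(x,i)$.

\begin{lemma}\label{Linv}
We have $RM^{-1}L=\tilde K$.
\end{lemma}

\begin{proof}
Let $P$ be the projection onto $\ell^2(\ZZ_{\le0})$ and $\delta_y$ the
unit vector at $y$. Fix $(v,y)\in\Lambda$ and put
$\theta=U^{v+N}D^{v-N}\delta_y$, so that $\theta(i)=a_v(y-i)$. Consider
\[
\psi=U^{-2N}P\theta=Q^{v-N}\delta_y-U^{-2N}(I-P)\theta .
\]
Since $1/f$ is linear, $U^{-1}$ can extend the support of a vector only
downwards and $D^{-1}$ only upwards, in each case by one step. The
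first expression shows that $\psi$ vanishes above $0$. The second shows
that it vanishes below $-2N$, because $y\ge0$ and $0\le N-v\le2N$. So
$\psi$ is supported in $J$. As $D$ is triangular, $PD^{2N}P=PD^{2N}$,
and hence
\[
PQ^{2N}\psi=PD^{2N}P\theta=PD^{2N}\theta=PQ^{N+v}\delta_y .
\]
Thus $M\psi=L(\,\cdot\,;v,y)$, which gives
\[
RM^{-1}L(u,x;v,y)=(Q^{N-u}\psi)(x)
=\sum_{i\le0}U^{-u-N}D^{-u+N}(x,i)\,\theta(i).
\]
Finally, $U^{-u-N}D^{-u+N}(x,i)=a_{-u}(x-i)$ by transposition.
\end{proof}

\subsection{Two formulas for the top path}
Subscripts on a matrix will indicate a choice of rows and columns. If
$p$ is a point and $S$ a finite set, $pS$ is the list consisting of $p$
followed by the points of $S$, taken in some fixed order.

\begin{proposition}\label{Pdet}
Let $(u_j,\ell_j)\in\Lambda$, $1\le j\le m$, with $u_1<\dots<u_m$, and
let $E=\{(u_j,z):1\le j\le m,\ z>\ell_j\}$. The following hold whenever
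the series, which run over all finite $S\subset E$, converge
absolutely.

{\rm(a)} We have
\begin{equation}\label{fred}
\PP[X(u_j)\le\ell_j,\ 1\le j\le m]=\sum_S(-1)^{|S|}\det K_{S,S}.
\end{equation}

{\rm(b)} Let $m=2$, $(u_1,\ell_1)=p=(-k,x)$ and
$(u_2,\ell_2)=p'=(k,y)$, and put
\begin{equation}\label{minor}
\Gamma=\sum_S(-1)^{|S|}\det K_{p'S,\,pS}.
\end{equation}
Then, for every $g$ with $g(-k)=x$ and $g(k)=y$,
\begin{equation}\label{dom}
\PP[X(u)=g(u),\ |u|\le k]\le\Gamma\prod_{u=-k}^{k-1}Q(g(u),g(u+1)).
\end{equation}
\end{proposition}

\begin{proof}
For $E'\subset E$ let $\chi_j$ be the projection onto
$\{z:(u_j,z)\in E'\}$, and let $B(E')$ be the $J\times J$ block of
\[
Q^{N+u_1}(I-\chi_1)Q^{u_2-u_1}(I-\chi_2)\cdots(I-\chi_m)Q^{N-u_m}.
\]
Write $B=B(E)$. By dominated convergence $B(E')\to B$ as
$E'\uparrow E$. If $E'$ is finite, multiplying out the factors
$I-\chi_j$ gives
\begin{equation}\label{expand}
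B(E')=M+\sum_{r\ge1}(-1)^rL_{E'}\phi_{E'}^{\,r-1}R_{E'}
=M-L_{E'}(I+\phi_{E'})^{-1}R_{E'},
\end{equation}
where $\phi_{E'}=\phi_{E',E'}$ is nilpotent. In particular
$\det(I+\phi_{E'})=1$.

(a) By Cauchy--Binet the probability in \eqref{fred} equals
$\det B/\det M$. For finite $E'$ we evaluate one determinant in two
ways, by taking the Schur complement of either diagonal block. Using
\eqref{expand} and lemma \ref{Linv} we get
\[
\det B(E')=\det\begin{pmatrix}M&L_{E'}\\R_{E'}&I+\phi_{E'}\end{pmatrix}
=\det M\,\det(I-K_{E',E'}).
\]
Expand the last determinant in principal minors and let $E'\uparrow E$.

(b) Let $\bx'=(x_2,\dots,x_n)$ denote $\bx$ without its top particle.
If we drop the condition $y_2<x_1$ in \eqref{inter}, we get
$U[\bx,\by]\le U(x_1,y_1)U[\bx',\by']$, and likewise for $D$. Use this
in \eqref{meas} for every step of the top path between $u=-k$ and
$u=k$, and sum over all the other variables by Cauchy--Binet. The
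result is \eqref{dom} with $Z/\det M$ in place of $\Gamma$, where
\[
Z=\sum_{\bx:\,x_1=x}\ \sum_{\by:\,y_1=y}
Q^{N-k}[\bo,\bx]\,Q^{2k}[\bx',\by']\,Q^{N-k}[\by,\bo].
\]
It remains to show that $Z=\Gamma\det M$. Set
\[
Y_\epsilon(z,z')=Q^{2k}(z,z')\one[z\le x,\ z'\le y]
+\epsilon\,\one[z=x,\ z'=y].
\]
The minor $Y_\epsilon[\bx,\by]$ is affine in $\epsilon$. It can depend
on $\epsilon$ only if $x$ occurs in $\bx$ and $y$ occurs in $\by$, and
it vanishes if $x_1>x$ or $y_1>y$. So the coefficient of $\epsilon$ is
$\one[x_1=x,\,y_1=y]\,Q^{2k}[\bx',\by']$. The $J\times J$ block of
$Q^{N-k}Y_\epsilon Q^{N-k}$ is $B+\epsilon L_pR_{p'}$, so Cauchy--Binet
gives
\begin{equation}\label{border}
Z=\frac{d}{d\epsilon}\det(B+\epsilon L_pR_{p'})
=-\det\begin{pmatrix}B&L_p\\R_{p'}&0\end{pmatrix}.
\end{equation}
We now repeat the computation in (a) with this border attached. Since
$p$ lies at the earlier time and $p'$ at the later one, $\phi$ vanishes
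in column $p$ and in row $p'$. Hence, for finite $E'$,
\begin{align*}
\det\begin{pmatrix}B(E')&L_p\\R_{p'}&0\end{pmatrix}
&=\det\begin{pmatrix}M&L_p&L_{E'}\\R_{p'}&0&0\\
R_{E'}&0&I+\phi_{E'}\end{pmatrix}\\
&=\det M\,\det\begin{pmatrix}-K_{p',p}&-K_{p',E'}\\
-K_{E',p}&I-K_{E',E'}\end{pmatrix}.
\end{align*}
The last determinant equals
$-\sum_{S\subset E'}(-1)^{|S|}\det K_{p'S,\,pS}$. Let $E'\uparrow E$
and compare with \eqref{border}.
\end{proof}

\section{The height curve as a top path}
We first recall why $G$ satisfies the last-passage recursion
\begin{equation}\label{lpp}
G(i,j)=\max\bigl(G(i-1,j),G(i,j-1)\bigr)+w(i,j),\qquad i,j\ge1,
\end{equation}
with $G=0$ on the coordinate axes. By induction $h(x,t)=0$ for
$|x|\ge t$, which gives the boundary values. If $t\ge1$ and $t-x$ is
even, then $\omega(x,t)=0$, so $h(x,t)$ is one of the numbers
$h(x-1,t-1)$, $h(x,t-1)$, $h(x+1,t-1)$. Each of these is at most
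$\max(h(x-1,t),h(x+1,t))$. The middle term in \eqref{png} can therefore
be omitted when $t-x$ is even (for $t=0$ this is clear), and
\eqref{lpp} follows.

With a word $V$ we associate the lattice path $\pi_0,\dots,\pi_{4N}$
from $(0,2N)$ to $(2N,0)$ whose $r$th step is $(1,0)$ if $V_r=U$ and
$(0,-1)$ if $V_r=D$.

\begin{proposition}\label{Ptop}
Under $\PP_V$, the sequence $(x_1^r)_{0\le r\le4N}$ has the same law as
$(G(\pi_r))_{0\le r\le4N}$. In particular, $(X(u))_{|u|\le N}$ has the
same law as $(G(N+u,N-u))_{|u|\le N}$.
\end{proposition}

\begin{proof}
We start with the word $D\cdots DU\cdots U$, whose path follows the
axes. A $D$-step from $\bx$ to $\by$ requires $x_i\ge y_i>x_{i+1}$. So
if the top $s$ particles are at their initial positions before the
step, the top $s-1$ are still there after it. Since $n=2N+1$, we get
$x_1^r=0$ for $r\le2N$. Reading the sequence backwards gives the same
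for $r\ge2N$, and the claim holds for this word.

Every other word is reached by repeatedly replacing a pair
$V_rV_{r+1}=DU$ by $UD$. Let $V'$ be obtained from $V$ in this way, and
assume the claim for $V$. In the path, one vertex $\pi_r=(i-1,j-1)$ is
replaced by $(i,j)$, and its neighbours are $(i-1,j)$ and $(i,j-1)$.
Since $UD=DU$, the family $(\bx^s)_{s\ne r}$ has the same law under
$\PP_{V'}$ as under $\PP_V$. Condition on this family and put
$\bx=\bx^{r-1}$, $\by=\bx^{r+1}$. By \eqref{inter}, the probability
under $\PP_{V'}$ that $\bx^r=\bz$ is proportional to
\[
\prod_{l=1}^nq^{z_l}\,
\one[\max(x_l,y_l)\le z_l<\min(x_{l-1},y_{l-1})],
\qquad x_0=y_0=\infty.
\]
Thus $x_1^r-\max(x_1^{r-1},x_1^{r+1})$ is geometric with parameter $q$
and independent of $(\bx^s)_{s\ne r}$. This is the rule \eqref{lpp},
since $w(i,j)$ is independent of the values of $G$ on the old path. The
claim for $V'$ follows.
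\end{proof}

\section{Asymptotics}
From now on $C$ and $c$ denote positive constants that do not depend on
$N$ or on the space variables, and estimates are asserted for all large
$N$. The two parts of the kernel can be treated together. For
$\kappa\in\{0,1\}$ let $c_u^\kappa(x)$ be the coefficient of $z^x$ in
\[
F(z)=f(z)^{u+\kappa N}f(1/z)^{u-\kappa N}.
\]
Then $a_u=c_u^1$ and $Q^u(x,y)=c_u^0(|y-x|)$. The limits will be
\begin{equation}\label{Psi}
\Psi_\tau^\kappa(\xi)=\frac1{2\pi\ii}\int_{\eta+\ii\RR}
e^{\kappa\zeta^3/3+\tau\zeta^2-\xi\zeta}\,d\zeta,
\qquad\kappa\eta+\tau>0.
\end{equation}
For $\kappa=0$ this is a Gaussian integral. For $\kappa=1$ the
substitution $\zeta\to\zeta-\tau$ turns it into the Airy integral. We
obtain
\begin{equation}\label{Psi2}
\Psi_\tau^0(\xi)=\frac{e^{-\xi^2/4\tau}}{\sqrt{4\pi\tau}},\qquad
\Psi_\tau^1(\xi)=\gamma(\tau,\xi)\Ai(\xi+\tau^2),
\end{equation}
where $\gamma(\tau,\xi)=e^{2\tau^3/3+\tau\xi}$.

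\begin{lemma}\label{Lasy}
Let $u=u(N)$ satisfy $u/\rho\to\tau$, where $\tau>0$ if $\kappa=0$, and
fix $\eta>\frac{1+\alpha}{1-\alpha}|\tau|$. Write
$x=\kappa\mu N+\sigma\xi$. Then
\[
\sigma|c_u^\kappa(x)|\le Ce^{-\eta\xi}\qquad\text{for all }x\in\ZZ.
\]
If $x=x(N)$ is such that $\xi\to\xi_0$, then
$\sigma c_u^\kappa(x)\to\Psi_\tau^\kappa(\xi_0)$.
\end{lemma}

\begin{proof}
Cauchy's formula on the circle $|z|=e^{\eta/\sigma}$ reads
\begin{equation}\label{cauchy}
\sigma c_u^\kappa(x)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}
F(e^{\zeta/\sigma})e^{-\kappa\mu N\zeta/\sigma}e^{-\xi\zeta}\,ds,
\qquad\zeta=\eta+\ii s.
\end{equation}
Since $\log f(z)=\sum_{j\ge1}\alpha^j(z^j-1)/j$,
\begin{equation}\label{logF}
\log F(e^{\zeta/\sigma})=\sum_{j\ge1}\frac{2\alpha^j}j
\Bigl(\kappa N\sinh\frac{j\zeta}\sigma
+u\bigl(\cosh\frac{j\zeta}\sigma-1\bigr)\Bigr).
\end{equation}
We have $2\sum\alpha^j=\mu$, $\sum j\alpha^j=\sigma^2/\rho$ and
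$\sum j^2\alpha^j=d^3$. So for fixed $\zeta$ Taylor's formula gives
\begin{equation}\label{taylor}
F(e^{\zeta/\sigma})e^{-\kappa\mu N\zeta/\sigma}\to
e^{\kappa\zeta^3/3+\tau\zeta^2}.
\end{equation}
Taking real parts in \eqref{logF} we find
\begin{gather*}
|F(e^{\zeta/\sigma})|=F(e^{\eta/\sigma})
\exp\Bigl(-\sum_{j\ge1}\beta_j\bigl(1-\cos\frac{js}\sigma\bigr)\Bigr),\\
\beta_j=\frac{2\alpha^j}j\cosh\frac{j\eta}\sigma\,
\Bigl(\kappa N\tanh\frac{j\eta}\sigma+u\Bigr).
\end{gather*}
The last bracket is non-decreasing in $j$, and for $j=1$ it equals
\[
\frac{\sigma^2}{d^3}
\Bigl(\kappa\eta+\frac{1+\alpha}{1-\alpha}\tau+o(1)\Bigr)\ge c\sigma^2 .
\]
Hence all the $\beta_j$ are positive, and keeping only $j=1$ gives
$|F(e^{\zeta/\sigma})|\le F(e^{\eta/\sigma})e^{-cs^2}$ for
$|s|\le\pi\sigma$. Together with \eqref{taylor} at $\zeta=\eta$, this
bounds the integrand in \eqref{cauchy} by $Ce^{-\eta\xi-cs^2}$. The
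estimate follows, and so does the limit, by dominated convergence.
\end{proof}

\begin{proposition}\label{Pker}
Fix $b>0$ and $\tau_1<\dots<\tau_m$, and let $u_j/\rho\to\tau_j$. Write
$x=\mu N+\sigma\xi$ and $y=\mu N+\sigma\xi'$. Then, for $1\le i,j\le m$,
\begin{equation}\label{Kbound}
e^{i\xi-j\xi'}|K(u_i,x;u_j,y)|\le C\sigma^{-1}e^{-\xi},
\qquad\xi,\xi'\ge-b.
\end{equation}
If $\xi\to\xi_0$ and $\xi'\to\xi_0'$, then
\begin{equation}\label{Klim}
\sigma K(u_i,x;u_j,y)\to
\frac{\gamma(\tau_j,\xi_0')}{\gamma(\tau_i,\xi_0)}\,
A(\tau_i,\xi_0+\tau_i^2;\tau_j,\xi_0'+\tau_j^2).
\end{equation}
\end{proposition}

\begin{proof}
Apply lemma \ref{Lasy} in \eqref{kern}, with a large $\eta\ge m+1$.
This gives
\[
\sigma|\tilde K|\le Ce^{-\eta(\xi+\xi')},\qquad
\sigma\phi\le C\,\one[i<j]\,e^{-\eta|\xi-\xi'|}.
\]
The first bound yields \eqref{Kbound} for $\tilde K$. The second yields
it for $\phi$, because for $i<j$ and $\xi\ge-b$,
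\[
i\xi-j\xi'=(i-j)\xi+j(\xi-\xi')\le-\xi+mb+\eta|\xi-\xi'|.
\]

The sum defining $\sigma\tilde K$ is a Riemann sum with mesh
$1/\sigma$. Write $\tau=\tau_i$ and $\tau'=\tau_j$. By the lemma and
dominated convergence,
\begin{equation}\label{Klim2}
\sigma K\to\int_0^\infty
\Psi_{-\tau}^1(\xi_0+\lambda)\Psi_{\tau'}^1(\xi_0'+\lambda)\,d\lambda
-\one[\tau<\tau']\,\Psi_{\tau'-\tau}^0(\xi_0'-\xi_0).
\end{equation}
If $\tau<\tau'$, choose $\eta_0\in(\tau,\tau')$ and use \eqref{Psi}
with $\eta=\eta_0$ for the first factor and $\eta=-\eta_0$ for the
second. The factors $e^{\mp\eta_0\lambda}$ cancel, and Parseval's
formula gives
\begin{align*}
\int_{-\infty}^\infty
\Psi_{-\tau}^1(\xi_0+\lambda)\Psi_{\tau'}^1(\xi_0'+\lambda)\,d\lambda
&=\frac1{2\pi\ii}\int_{\eta_0+\ii\RR}
e^{(\tau'-\tau)\zeta^2+(\xi_0'-\xi_0)\zeta}\,d\zeta\\
&=\Psi_{\tau'-\tau}^0(\xi_0'-\xi_0).
\end{align*}
In this case the limit in \eqref{Klim2} is therefore minus the integral
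over $\lambda<0$. In both cases \eqref{Klim} now follows from
\eqref{Psi2} and \eqref{airyk}.
\end{proof}

\section{The functional limit theorem}
\subsection{Estimating the two series}
Keep the setting of proposition \ref{Pker}. Write
$\xi(z)=(z-\mu N)/\sigma$, and take levels $\ell_j$ with
$\xi(\ell_j)\ge-b$ in proposition \ref{Pdet}. Note that $\ell_j\ge0$
for large $N$. Multiplying the entries by the factors $e^{i\xi-j\xi'}$
in \eqref{Kbound} does not change $\det K_{S,S}$. For $|S|=r$
Hadamard's inequality therefore gives
\[
|\det K_{S,S}|\le r^{r/2}\prod_{(u,z)\in S}C\sigma^{-1}e^{-\xi(z)} .
\]
Since $\sum_{(u,z)\in E}\sigma^{-1}e^{-\xi(z)}\le C$, we get
\begin{equation}\label{had}
\sum_{|S|=r}|\det K_{S,S}|\le\frac{C^rr^{r/2}}{r!},
\end{equation}
and this is summable in $r$.

Given $\xi_1,\dots,\xi_m$, let $\ell_j=\lfloor\mu N+\sigma\xi_j\rfloor$.
The terms of \eqref{fred} with $|S|=r$ add up to $(-1)^r/r!$ times an
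$r$-fold Riemann sum. By \eqref{Klim} and the bounds just given,
dominated convergence applies to each of these sums and to the series
in $r$. The factors $\gamma$ cancel in the determinants. Using
proposition \ref{Ptop} and \eqref{airyp} we conclude that, whenever
$u_j/\rho\to\tau_j$,
\begin{equation}\label{fdd}
\PP[H_N(u_j/\rho)\le\xi_j,\ 1\le j\le m]\to
\PP[A(\tau_j)-\tau_j^2\le\xi_j,\ 1\le j\le m].
\end{equation}

\begin{proof}[Proof of theorem \ref{Tcomp}]
Take $m=2$, $u_1=-k$, $u_2=k$, $x=g(-k)$ and $y=g(k)$, and estimate
\eqref{minor} in the same way. The factors $e^{i\xi-j\xi'}$ now change
$\det K_{p'S,\,pS}$ by $e^{2\xi(y)-\xi(x)}$, which lies between
$e^{-3b}$ and $e^{3b}$. There is one more row, and its entries are at
most $C/\sigma$ by \eqref{Kbound}. Hence
\[
\sum_S|\det K_{p'S,\,pS}|\le\frac C\sigma\sum_{r=0}^\infty
\frac{C^r(r+1)^{(r+1)/2}}{r!}\le\frac C\sigma .
\]
So $\Gamma\le C/\sigma$, and \eqref{comp} follows from \eqref{dom} and
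proposition \ref{Ptop}.
\end{proof}

\subsection{Weak convergence}
\begin{proof}[Proof of theorem \ref{Tmain}]
Let $k=\lceil\rho T\rceil$ and let $\Omega_b$ be the event that both
$|H_N(-k/\rho)|$ and $|H_N(k/\rho)|$ are at most $b$. By \eqref{fdd},
\begin{equation}\label{ends}
\limsup_{N\to\infty}\PP[\Omega_b^c]\le
2F_2(T^2-b)+2\bigl(1-F_2(T^2+b)\bigr),
\end{equation}
which tends to $0$ as $b\to\infty$. Take a random walk with transition
matrix $Q$ started at time $-k$, divide time by $\rho$ and space by
$\sigma$, interpolate linearly, and subtract the value at $-T$. Call
the resulting process on $[-T,T]$ $W_N$. The steps have mean $0$ and
variance $2\alpha/(1-\alpha)^2=2\sigma^2/\rho$. By Donsker's theorem
$W_N$ converges in distribution to a Brownian motion $W$ with variance
$2$ per unit time and $W(-T)=0$.

On $\Omega_b$ the height at $u=-k$ takes at most $2b\sigma+1$ values.
Summing \eqref{comp} over $g$ we get a constant $C_b$ such that, for
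all large $N$ and all Borel functions $\Theta\ge0$ on $C[-T,T]$,
\begin{equation}\label{incr}
\EE[\Theta(H_N-H_N(-T));\,\Omega_b]\le C_b\,\EE[\Theta(W_N)].
\end{equation}
Let $\osc_\delta$ denote the modulus of continuity on $[-T,T]$. For
$\epsilon>0$, \eqref{incr} gives
\[
\limsup_{N\to\infty}\PP[\osc_\delta H_N\ge\epsilon]\le
\limsup_{N\to\infty}\PP[\Omega_b^c]
+C_b\,\PP[\osc_\delta W\ge\epsilon].
\]
The right hand side tends to $0$ if we let first $\delta\to0$ and then
$b\to\infty$. Also, $H_N(0)$ is tight by \eqref{fdd}. These two
properties characterize tightness in $C[-T,T]$,
\cite[theorem 7.3]{Bi}.

Given $\tau_j\in[-T,T]$, choose integers $u_j$ with
$u_j/\rho\in[-T,T]$ and $u_j/\rho\to\tau_j$. By the bound on the
modulus of continuity, $H_N(u_j/\rho)-H_N(\tau_j)\to0$ in probability.
So by \eqref{fdd} every subsequential limit of $H_N$ has the
finite-dimensional distributions of $A(t)-t^2$. The limit is therefore
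unique and the whole sequence converges. The limit laws for different
$T$ are consistent and define a law on $C(\RR)$. Adding $t^2$ gives the
continuous version of the Airy process.
\end{proof}

\subsection{The point of maximum}
\begin{proof}[Proof of corollary \ref{Cac}]
By theorem \ref{Tmain} on $[-T-1,T+1]$, the restriction of $H_N$ to
$[-T,T]$ and the two values $H_N(\pm k/\rho)$ converge jointly. For
bounded continuous $\Theta\ge0$ it follows from \eqref{incr} that
\[
\EE\bigl[\Theta(H-H(-T));\,|H(-T)|<b,\ |H(T)|<b\bigr]
\le C_b\,\EE[\Theta(W)].
\]
An inequality between finite measures that holds for such $\Theta$
holds for all Borel sets. Letting $b\to\infty$ we see that every null
set for $W$ is a null set for $H-H(-T)$. The paths with more than one
point of maximum form such a set.
\end{proof}

\end{document}
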